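\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate,hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}

\newcommand{\ex}{{\bf E}}
\newcommand{\pr}{{\bf Pr}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{On Hamilton cycles in a random induced subgraph of the hypercube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Keep each vertex of the $n$-cube with probability $p$, and condition on keeping equally many even and odd vertices. We show that the induced subgraph is a.a.s.\ Hamiltonian unless it has a vertex of degree less than two. The threshold is therefore $p=1/2$, which solves a problem of Frieze. We also find the limiting probability in the critical window and, without the conditioning, the exact length of a longest cycle for every fixed $p>1-1/\sqrt2$. The proof applies to digraphs, and shows that a random orientation of the cube is Hamiltonian with probability tending to $e^{-2}$.
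\end{abstract}

\section{Introduction}

A random subgraph of the hypercube $Q_n$ can be formed by keeping each edge, or each vertex, independently with probability $p$. Much is known about spanning subgraphs in the edge model. Bollob\'as~\cite{B} showed that a perfect matching appears at $p=1/2$, and Condon, Espuny D\'iaz, Gir\~ao, K\"uhn and Osthus~\cite{CEGKO} proved the corresponding hitting time theorem for Hamilton cycles. For cycles in much sparser subgraphs, see~\cite{A,ADEKKL}.

Less is known in the vertex model. Connectivity was studied by Dyer, Frieze and Foulds~\cite{DFF}. A Hamilton cycle requires the two parity classes to have the same size, and Frieze~\cite[Section~4.3, Problem~40]{F} asked for the least $p$ at which there is a Hamilton cycle conditional on this event. The closest result is that of Anastos, Diskin, Erde, Kang, Krivelevich and Lichev~\cite[Remark~1]{ADEKKL}, whose method gives, for fixed $p$, a cycle through a $1-o(1)$ fraction of the retained vertices. There are also sharp results on long cycles when $O(n^2)$ vertices are deleted~\cite{FG}, or when no two deleted vertices are close~\cite{GS}. We know of no earlier proof of Hamiltonicity for any fixed $p<1$.

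In this paper we solve Frieze's problem. More generally, we show that when vertices and arcs are kept with constant probabilities, the only obstructions to a directed Hamilton cycle come from parity and from vertices of low degree.

Section~\ref{results} defines the models and states the results. Section~\ref{idea} explains the method and proves the matching lemma on which it rests. Section~\ref{struct} collects the properties of the random digraph that we need, and Section~\ref{cycles} builds the cycles.

\section{Definitions and Main Results}\label{results}

\subsection{Random Subgraphs of the Cube}

The vertex set of $Q_n$ is $V=\mathbb F_2^n$, and the neighbours of $v$ are $v+e_1,\dots,v+e_n$. A vertex is \emph{even} or \emph{odd} according to its number of ones. A set is \emph{balanced} if it has equally many vertices of each parity. Put $N=2^{n-1}$.

Let $(U_v)_{v\in V}$ be independent and uniform on $[0,1]$. Let $X_p=\{v:U_v\le p\}$ and $\cQ_{n,p}=Q_n[X_p]$. For $0\le t\le N$, let $Y_t$ consist of the $t$ even and the $t$ odd vertices with the smallest values $U_v$. The graphs $\cB_{n,t}=Q_n[Y_t]$ form the \emph{balanced vertex process}.

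We also use a more general model. Independently for each edge of $Q_n$, and independently of $X=X_p$, declare a random subset of its two orientations \emph{open}, in such a way that each orientation is open with probability $q$. The joint law of the two orientations of an edge is arbitrary. The digraph $\cD$ on $X$ formed by the open arcs is a \emph{random $(p,q)$-subdigraph} of $Q_n$. For $q=1$ this is $\cQ_{n,p}$, with each edge viewed as two arcs. A uniformly random orientation of $Q_n$ is an example with $p=1$ and $q=1/2$. Paths and cycles in digraphs are directed, and cycles have length at least three.

\subsection{Notation and Tools}

Asymptotics are for $n\to\infty$, and \emph{a.a.s.} means with probability tending to $1$. Logarithms are natural unless a base is shown. Distances and balls always refer to the Hamming metric. Besides Chernoff's bound and Hall's theorem, we use the following results.
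\begin{itemize}
\item (McDiarmid~\cite{M}.) If $F$ is a function of independent variables, and changing the $i$th variable changes $F$ by at most $c_i$, then $\pr(|F-\ex F|\ge t)\le2\exp(-2t^2/\sum_i c_i^2)$.
\item (Harper~\cite{H}.) A subgraph of a hypercube with $u$ vertices has average degree at most $\log_2u$.
\item (Win~\cite{W}.) If $G$ is connected and $G-S$ has at most $2|S|$ components for every nonempty $S\subseteq V(G)$, then $G$ has a spanning tree of maximum degree at most $4$.
\item (Arratia, Goldstein and Gordon~\cite{AGG}.) Let $(I_v)$ be finitely many indicators, and let $\lambda=\sum_v\ex I_v$. Suppose that $I_v$ is independent of $(I_u)_{u\notin B_v}$, where $v\in B_v$. Then
\begin{equation}\label{eq:agg}
\Big|\pr\Big(\sum_vI_v=0\Big)-e^{-\lambda}\Big|\le\sum_v\sum_{u\in B_v}\ex I_u\,\ex I_v+\sum_v\sum_{u\in B_v\setminus\{v\}}\ex (I_uI_v).
\end{equation}
\end{itemize}

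\subsection{Results}

Neither Hamiltonicity nor having minimum degree at least two is preserved when vertices are added. We therefore compare the two properties at all steps of the process.

\begin{thm}\label{thm:process}
A.a.s.\ the following holds for all $1\le t\le N$ simultaneously: $\cB_{n,t}$ is Hamiltonian if and only if its minimum degree is at least $2$.
\end{thm}

This gives the answer to Frieze's problem.

\begin{cor}\label{cor:window}
Let $p=\frac12+\frac{\log n+c_n}{2n}\in[0,1]$. Then
\[
\lim_{n\to\infty}\pr(\cQ_{n,p}\text{ is Hamiltonian}\mid X_p\text{ is balanced})=
\begin{cases}
0&\text{if }c_n\to-\infty,\\
e^{-e^{-c}/2}&\text{if }c_n\to c,\\
1&\text{if }c_n\to\infty.
\end{cases}
\]
\end{cor}

Next we drop the conditioning. Call a vertex of $\cD$ \emph{passable} if it has an in-neighbour and an out-neighbour that are distinct. In $\cQ_{n,p}$ this means having degree at least $2$. Let $M_0$ and $M_1$ be the numbers of even and odd passable vertices. No cycle is longer than $M=2\min\{M_0,M_1\}$.

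\begin{thm}\label{thm:longest}
Fix $\eps>0$, and let $\cD$ be a random $(p,q)$-subdigraph of $Q_n$ with $p=p(n)$ and $q=q(n)$ in $[\eps,1]$. A.a.s.\ $\cD$ has a cycle of length at least
\[
M-\big(2(1-pq)^2+o(1)\big)^n.
\]
In particular, if $\liminf pq>1-1/\sqrt2$, then a.a.s.\ a longest cycle has length exactly $M$.
\end{thm}

\begin{cor}\label{cor:examples}
\begin{enumerate}[(a)]
\item For fixed $p>1/2$, a.a.s.\ $\cQ_{n,p}$ has a cycle through every vertex of its smaller parity class.
\item A uniformly random orientation of $Q_n$ is Hamiltonian with probability tending to $e^{-2}$.
\item If $p=1$ and all arcs are open independently with probability $q=\frac12+\frac c{2n}$, where $c$ is fixed, then $\cD$ is Hamiltonian with probability tending to $e^{-2e^{-c}}$.
\end{enumerate}
\end{cor}

\begin{remark}
The constant $1-1/\sqrt2$ is best possible. A given $4$-cycle lies in $\cQ_{n,p}$, with two prescribed opposite vertices of degree $2$, with probability $p^4(1-p)^{2n-4}$. For each parity of these two vertices, there are $2^n/n^{O(1)}$ independent such events. So for fixed $0<p<1-1/\sqrt2$, a.a.s.\ each parity class contains such a pair, and every cycle of length more than $4$ misses a vertex of each pair.
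\end{remark}

When $p=1$ and opposite arcs are open together, Theorem~\ref{thm:longest} recovers the Hamiltonicity threshold of~\cite{CEGKO}. That result is not used in our proof.

Both theorems follow from one criterion. Call $v\in V$ \emph{weak} if there are fewer than $\sqrt n$ open arcs from $v$ to $X$, or fewer than $\sqrt n$ open arcs from $X$ to $v$. We do not require $v\in X$. Call a subset of $V$ \emph{sparse} if it has at most $\log^2n$ vertices in every ball of radius $\log n$.

\begin{thm}\label{thm:main}
Let $\eps$ and $\cD$ be as in Theorem~\ref{thm:longest}. The following statements hold with probability $1-e^{-\Omega(n\log n)}$, where all implied constants depend only on $\eps$.
\begin{enumerate}[(i)]
\item Every ball of radius $\log n$ contains $O(\log n)$ weak vertices.
\item Let $Y\subseteq X$ be any balanced set such that $X\setminus Y$ is sparse. Suppose that $\cD[Y]$ has a family of vertex-disjoint paths in which every weak vertex of $Y$ is an internal vertex. Then $\cD[Y]$ is Hamiltonian.
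\end{enumerate}
\end{thm}

\section{Idea of the Proof}\label{idea}

We set aside a linear number of paths on eight vertices, called \emph{rods}, and place the other vertices in a bounded number of bins. Perfect matchings between consecutive bins give paths that join the ends of the rods. The result is a spanning union of cycles, each containing a rod. Two cycles containing suitable parallel rods can be merged by exchanging two arcs, and a spanning tree of bounded degree on the rods supplies enough exchanges to leave one cycle. Vertices with atypical degrees would spoil the matchings, so they are put inside short paths beforehand.

Several of these ideas come from earlier work. Frieze, P\'erez-Gim\'enez and Pra\l at~\cite{FPP} use matchings between consecutive bins, together with short paths that hide atypical vertices, in the binomial random digraph. Viewing $Q_n$ as a product with a cube of constant dimension, and linking its pieces along a tree of bounded degree, is a device of~\cite{CEGKO}. The exchange of two arcs is Karp's patching operation~\cite{K}.

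The main difficulty is to find the matchings. Degrees between bins have relative fluctuations of order $n^{-1/2}$, while a bisection of the cube may cut only a $1/n$ fraction of its edges. So approximate regularity does not give Hall's condition. We show that four steps of averaging reduce the fluctuations to $o(1/n)$, and that the error made by averaging is a small multiple of the size of the cut. To compare cuts in the random graph with cuts in the cube we use short detours. This is in the spirit of H\aa stad, Leighton and Newman~\cite{HLN} and of the comparison method of Diaconis and Saloff-Coste~\cite{DS}.

We state the lemma for a cube $Q_m$. A \emph{$(\rho,\theta)$-system} is a pair $(W,H)$, where the set $W$ contains each vertex of $Q_m$ with probability $\rho$, the spanning subgraph $H$ contains each edge with probability $\theta$, and all choices are independent. Put $d=\rho\theta m$, and let $\deg(v,Z)$ be the number of $H$-neighbours of $v$ in a set $Z$. A vertex $v$ of $Q_m$, in $W$ or not, is \emph{$\delta$-regular} if $|\deg(v,W)-d|\le\delta d$.

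\begin{lem}\label{lem:match}
For every $\gamma\in(0,1]$ there is $\delta\in(0,1/10)$ such that, for $\rho,\theta\in[\gamma,1]$, a $(\rho,\theta)$-system has the following property with probability $1-e^{-\Omega(m^{3/2})}$. Let $Z$ be any set of $\delta$-regular vertices such that $Z\triangle W$ has at most $\sqrt m$ vertices in every ball of radius $10$. Then
\begin{enumerate}[(a)]
\item $H[Z]$ has a spanning tree of maximum degree at most $4$;
\item if $Z$ is balanced, then $H[Z]$ has a perfect matching.
\end{enumerate}
\end{lem}

\begin{proof}
Put $\kappa=\gamma^{17}/100$, $C=450/(\gamma^2\kappa)$ and $\delta=1/(20C)$. Implied constants depend only on $\gamma$. Let $P$ be the transition matrix of simple random walk on $Q_m$, so that $Pg(v)=\frac1m\sum_ig(v+e_i)$. Norms and inner products use counting measure. For a vertex set $Z$ let
\[
\phi_Z(v)=\mathbf 1_Z(v)\big(\deg(v,Z)-d\big).
\]
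Given a walk $x=x_0,x_1,\dots,x_r=y$ in $Q_m$ and directions $k,l$, the \emph{$(k,l)$-detour} of the walk is the walk of length $r+4$ given by
\[
x,\quad x+e_k,\quad x_0+e_k+e_l,\ \dots,\ x_r+e_k+e_l,\quad y+e_l,\quad y.
\]

\medskip\noindent\emph{Three properties of the system.} We claim that the following hold with the required probability.
\begin{enumerate}[{\bf R1:}]
\item Every vertex has at least $\gamma m^2/4$ vertices of $W$ at distance exactly $2$.
\item Every walk in $Q_m$ of length $r\in\{2,5\}$ whose ends satisfy $\deg(x,W),\deg(y,W)\ge d/2$ has at least $2\kappa m^2$ detours with all edges in $H$ and all internal vertices in $W$. Here we count only pairs of distinct directions $k,l$ not used by the walk.
\item $\|P^4\phi_W\|_\infty\le m^{-1/4}$.
\end{enumerate}
Each property consists of at most $2^mm^{O(1)}$ events, so it suffices to bound the failure probability of one event. For {\bf R1} this is $e^{-\Omega(m^2)}$ by Chernoff's bound.

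For {\bf R2}, let $K$ be the smallest subcube containing the walk. Expose the vertices within distance $1$ of $K$ and the edges with an end in $K$. This determines both degrees. If they are at least $d/2$, then we can choose disjoint sets $J,J'$ of $\lceil d/5\rceil$ unused directions such that $x+e_k$ is an $H$-neighbour of $x$ in $W$ for $k\in J$, and $y+e_l$ is an $H$-neighbour of $y$ in $W$ for $l\in J'$. For $(k,l)\in J\times J'$, the detour needs at most $6$ more vertices, all in $K+e_k+e_l$, and at most $7$ more edges, each with an end in that subcube. These are unexposed, and they are disjoint for different pairs. So we have at least $\gamma^4m^2/25$ independent trials, each with success probability at least $\gamma^{13}$. Chernoff's bound gives failure probability $e^{-\Omega(m^2)}$.

For {\bf R3}, fix $x$. We have $\ex P^4\phi_W(x)=0$, because $\mathbf 1_W(v)$ and $\deg(v,W)$ are independent. A closed walk of length $2r$ uses at most $r$ directions, so for fixed $r$,
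\begin{equation}\label{eq:return}
\sum_uP^r(x,u)^2=P^{2r}(x,x)=O(m^{-r}).
\end{equation}
Adding or removing a vertex $u$ changes $\phi_W(u)$ by at most $m$, and changes $\phi_W$ at each neighbour of $u$ by at most $1$. It therefore changes $P^4\phi_W(x)$ by at most
\begin{equation}\label{eq:lip}
m\big(P^4(x,u)+P^5(x,u)\big).
\end{equation}
Adding or removing an edge $uv$ changes it by at most $P^4(x,u)+P^4(x,v)$. By~\eqref{eq:return}, the squares of all these bounds sum to $O(m^{-2})$. McDiarmid's inequality with $t=m^{-1/4}$ gives failure probability $e^{-\Omega(m^{3/2})}$.

\medskip\noindent\emph{Passing from $W$ to $Z$.} Assume {\bf R1}--{\bf R3} and let $Z$ be as in the statement. The rest of the proof is deterministic. All degrees in $H[Z]$ lie between $(1-2\delta)d$ and $(1+2\delta)d$, so $\|\phi_Z\|_\infty\le2\delta m$. Every vertex of $Q_m$ has at least $\gamma m^2/5$ vertices of $Z$ at distance $2$.

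The detours of a given walk counted in {\bf R2} stay within distance $7$ of $x$, and each vertex is internal to at most $2m$ of them. Hence every walk in $Q_m$ of length $2$ or $5$ with both ends in $Z$ has at least $2\kappa m^2-2m^{3/2}\ge\kappa m^2$ detours in $H[Z]$.

The bound~\eqref{eq:lip} is $O(1/m)$ by~\eqref{eq:return}, and it vanishes when $u$ is at distance more than $5$ from $x$. Changing $W$ into $Z$ one vertex at a time, we get
\begin{equation}\label{eq:smooth}
\|P^4\phi_Z\|_\infty\le m^{-1/4}+O(m^{-1/2})=o(1).
\end{equation}

\medskip\noindent\emph{Extending a cut to the whole cube.} Let $U\subseteq Z$ and $f=\mathbf 1_U$. Let $\partial$ be the number of edges of $H$ between $U$ and $Z\setminus U$. For $r\in\{2,5\}$, let $\nu_r$ be the number of walks of length $r$ in $Q_m$ with one end in $U$ and the other in $Z\setminus U$. Each of these walks has at least $\kappa m^2$ detours that use an edge of the cut.

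A walk together with a detour is specified by the starting vertex and $r+2$ directions. Prescribing the edge used at a given step of the detour fixes one direction and, once the other directions are chosen, leaves two possible starting vertices. Thus $\kappa m^2\nu_r\le(r+4)\cdot2m^{r+1}\partial$, and so
\[
\nu_r\le18m^{r-1}\partial/\kappa.
\]

For each vertex $v$ of $Q_m$, let $g(v)$ be the average of $f$ over the vertices of $Z$ at distance $2$ from $v$. Then
\begin{equation}\label{eq:fg}
\sum_{v\in Z}|f(v)-g(v)|\le\frac{\nu_2}{\gamma m^2/5}\le\frac{C\partial}m.
\end{equation}
Also, $|g(v)-g(v+e_i)|$ is at most the average of $|f(x)-f(y)|$ over $x,y\in Z$ at distance $2$ from $v$ and $v+e_i$ respectively. Each choice of $(v,i,x,y)$ gives a walk of length $5$ from $x$ to $y$ whose third step goes from $v$ to $v+e_i$, and different choices give different walks. So
\begin{equation}\label{eq:grad}
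\sum_v\sum_{i=1}^m|g(v)-g(v+e_i)|\le\frac{\nu_5}{(\gamma m^2/5)^2}\le C\partial.
\end{equation}
In particular $\|g-Pg\|_1\le C\partial/m$. Changing one coordinate at a time, we also see from~\eqref{eq:grad} that $\sum_v|g(v)-g(v+w)|\le C\partial$ for every $w$. Let $\bar g$ be the mean of $g$. Using that $P$ is an $\ell_1$-contraction for the first bound, and averaging over $w$ for the second, we obtain
\begin{equation}\label{eq:poincare}
\|g-P^4g\|_1\le4C\partial/m,\qquad\|g-\bar g\|_1\le C\partial.
\end{equation}

\medskip\noindent\emph{Proof of (a).} Suppose that $0<|U|\le|Z|/2$. By~\eqref{eq:fg} and~\eqref{eq:poincare},
\[
|U|\le(1-\bar g)|U|+\bar g|Z\setminus U|=\sum_{v\in Z}|f(v)-\bar g|\le2C\partial.
\]
So $\partial\ge d$ if $|U|\ge2Cd$. Otherwise Harper's bound gives $\partial\ge|U|((1-2\delta)d-\log_2|U|)\ge(1-3\delta)d$. Hence $H[Z]$ is connected, and its edge-connectivity is at least half its maximum degree. After a nonempty set $S$ is deleted, each component sends at least that many edges to $S$. So there are at most $2|S|$ components, and Win's theorem applies.

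\medskip\noindent\emph{Proof of (b).} Let $S$ be a set of even vertices of $Z$, let $S'$ be its neighbourhood in $H[Z]$, and take $U=S\cup S'$. Let $\psi$ equal $\phi_Z$ on odd vertices and $-\phi_Z$ on even vertices. No edge of the cut meets $S$, so
\begin{equation}\label{eq:hall}
\partial=\sum_{v\in S'}\deg(v,Z)-\sum_{v\in S}\deg(v,Z)=d\,(|S'|-|S|)+\ip\psi f.
\end{equation}
The two parity classes of $Z$ have equal sizes and equal degree sums, so $\sum_v\psi(v)=0$. Since $P$ is symmetric and fixes constants,
\[
\ip\psi f=\ip\psi{f-g}+\ip\psi{g-P^4g}+\ip{P^4\psi}{g-\bar g}.
\]
Here $\psi$ is supported on $Z$ and $\|\psi\|_\infty\le2\delta m$. Also $|P^4\psi|=|P^4\phi_Z|$, because four steps preserve parity. By~\eqref{eq:smooth}, \eqref{eq:fg} and~\eqref{eq:poincare},
\[
|\ip\psi f|\le2\delta m\cdot\frac{5C\partial}m+o(1)\cdot C\partial=\Big(\frac12+o(1)\Big)\partial\le\partial.
\]
Now~\eqref{eq:hall} gives $|S'|\ge|S|$, which is Hall's condition.
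\end{proof}

\section{Structural Ingredients}\label{struct}

From now on $\cD$ is as in Theorem~\ref{thm:longest}, and implied constants depend only on $\eps$.

\subsection{Weak vertices}

Uniformly in $r\in[0,1]$, we have $\pr(\mathrm{Bin}(n-2,r)<\sqrt n)\le(1-r+o(1))^n$. Given distinct $u,v\in V$, each has at least $n-2$ neighbours outside the closed neighbourhood of the other. Considering only these neighbours, we obtain
\begin{equation}\label{eq:weak}
\pr(v\text{ is weak})\le(1-pq+o(1))^n,\qquad\pr(u,v\text{ are weak})\le(1-pq+o(1))^{2n}.
\end{equation}

\begin{lem}\label{lem:poisson}
Suppose that $pq\to1/2$. For $v\in V$, let $I_v$ be an indicator determined by the arcs at $v$ and by the values $U_u$ for $u$ within distance $1$ of $v$. If $I_v=1$ implies that $v$ is weak, and $\sum_v\ex I_v\to\lambda$, then $\pr(\sum_vI_v=0)\to e^{-\lambda}$.
\end{lem}

\begin{proof}
Apply~\eqref{eq:agg} with $B_v$ the ball of radius $2$ about $v$. By~\eqref{eq:weak}, the error is at most $2^{n+1}n^2(1/4+o(1))^n=o(1)$.
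\end{proof}

\subsection{Rods and bins}

Let $m=n-3$ and view $Q_n$ as the product of $Q_3$ and $Q_m$. Name the vertices of $Q_3$ by the elements of $\mathbb Z_8$, in their order along a Hamilton cycle that starts at an even vertex. The vertices of $Q_n$ are then pairs $(j,z)$, and the parity of $(j,z)$ is the sum of the parities of $j$ and $z$. Fixing $j$ gives a \emph{layer}, and fixing $z$ gives a \emph{column}. We identify columns with vertices of $Q_m$.

Let $\Gamma_z$ be the cycle $(0,z),(1,z),\dots,(7,z)$, directed in this order if $z$ is even and in the reverse order if $z$ is odd. In both cases, its arc between layers $2i$ and $2i+1$ goes from an even vertex to an odd one. Put
\[
L=\lceil8\eps^{-16}\rceil,\qquad\rho=\frac p{L+4},\qquad s=\frac{4\rho}{(pq)^8}\le\frac12.
\]
We make the following additional random choices, all independently.
\begin{itemize}
\item If $\Gamma_z\subseteq\cD$, then \emph{select} the column $z$ with probability $s$. Thus each column is selected with probability $4\rho$.
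\item For each selected $z$, choose $i\in\{0,1,2,3\}$ uniformly and remove from $\Gamma_z$ the arc between layers $2i$ and $2i+1$. The remaining path is the \emph{rod} of $z$. It runs from an odd vertex to an even one. Its two ends receive label $0$, and its internal vertices receive no label.
\item Each vertex of $X$ in an unselected column receives a uniform label from $\{1,\dots,L\}$.
\end{itemize}
Since $(p-4\rho)/L=\rho$, each vertex of $V$ receives each of the labels $0,\dots,L$ with probability exactly $\rho$. Different columns are independent. A \emph{bin} consists of the vertices with a given layer, parity and label.

We define a bounded number of systems on $Q_m$. For a layer $j$ and labels $a,b$, let
\[
W_{j,a,b}=\{z:(j,z)\text{ is even with label }a,\text{ or odd with label }b\}.
\]
Let $H_j^+$ contain the edge $zz'$ if the arc from the even to the odd one of $(j,z),(j,z')$ is open. Define $H_j^-$ in the same way using the opposite arc. Labels do not depend on arcs between columns, so each $(W_{j,a,b},H_j^\pm)$ is a $(\rho,q)$-system. Finally, let $W_*$ be the set of selected columns and let $H_*=\bigcap_jH_j^-$. Then $(W_*,H_*)$ is a $(4\rho,q^8)$-system. We will not need any independence between different systems.

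\subsection{Typical properties}

Take $\delta$ from Lemma~\ref{lem:match} with $\gamma=\eps/(L+4)\le\eps^8$. A column is \emph{good} if it is $\delta$-regular in every one of these systems, and \emph{bad} otherwise. By the definition of the systems,
\begin{equation}\label{eq:good}
\parbox{0.85\textwidth}{for every label $a$, each vertex in a good column has $\Omega(n)$ open arcs to, and $\Omega(n)$ open arcs from, vertices of label $a$ in its own layer.}
\end{equation}
In particular, every weak vertex lies in a bad column. Put $\Lambda=2^n/n^{\log\log n}$.

\begin{lem}\label{lem:typical}
The following hold with probability $1-e^{-\Omega(n\log n)}$.
\begin{enumerate}[{\bf T1:}]
\item Each of the systems above has the property in Lemma~\ref{lem:match}.
\item Every ball of radius $\log n$ in $Q_m$ contains $O(\log n)$ bad columns.
\item Every bin has size within $\Lambda$ of $\rho2^{m-1}$.
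\item For each $j$, each $j'=j\pm1$ and each parity, there are $\Omega(2^n)$ unselected columns $z$ such that $(j,z)$ has that parity and $(j,z)\to(j',z)$ is an arc of $\cD$.
\end{enumerate}
\end{lem}

\begin{proof}
Property {\bf T1} follows from Lemma~\ref{lem:match}. Properties {\bf T3} and {\bf T4} follow from Chernoff's bound. For the latter, each column of the right parity qualifies independently with probability at least $p^2q(1-s)\ge\eps^3/2$.

For {\bf T2}, fix one system $(W,H)$ and distinct columns $z_1,\dots,z_\ell$, where $\ell=\lceil\log n\rceil$. Each $z_i$ has at least $m-3\ell$ neighbours in $Q_m$ outside the closed neighbourhoods of the others. The contributions of these neighbours to $\deg(z_i,W)$, for $i=1,\dots,\ell$, are independent binomial variables. If $z_i$ is not $\delta$-regular, then its variable differs from its mean by at least $\delta d-3\ell=\Omega(m)$. So the probability that none of the $z_i$ is $\delta$-regular is $e^{-\Omega(m\ell)}$. There are at most $2^m(m+1)^{\ell\log n}=e^{O(n)}$ ways to choose a ball of radius $\log n$ and $\ell$ columns in it. A union bound over these choices and over the systems completes the proof.
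\end{proof}

\section{Cycle Construction}\label{cycles}

\subsection{Proof of Theorem~\ref{thm:main}}

Assume {\bf T1}--{\bf T4}. No further randomness is used. Part (i) follows from {\bf T2}, since weak vertices lie in bad columns. For part (ii), fix $Y$ and a family of paths as in the statement.

Call a column \emph{exceptional} if it is bad or meets $X\setminus Y$. During the construction, a column is \emph{touched} if it is exceptional, contains a vertex whose label has been changed, or contains a vertex of one of the paths built in Steps 1--3. Rods do not count as such paths. In an untouched column, every vertex of $X$ lies in $Y$ and has its original role. We will maintain the following invariant:
\begin{equation}\label{eq:inv}
\parbox{0.85\textwidth}{there are $O(\Lambda)$ touched columns in total, and $O(\log^2n)$ in each ball of radius $10$ in $Q_m$.}
\end{equation}
Together with~\eqref{eq:good}, it gives an \emph{extension rule}: every vertex of $Y$ in a good column has an out-neighbour and an in-neighbour of any prescribed label, in its own layer and in an untouched column.

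\paragraph{Step 1 -- covering the bad columns:}
From the given paths, delete all arcs with no weak end, and discard the vertices that become isolated. Then add, as a path with one vertex, each vertex of $Y$ that lies in a bad column and is not yet covered. No end of any of these paths is weak.

Extend the paths one at a time, by one arc at each end, always to a vertex in an untouched column. This is possible by~\eqref{eq:inv}, because a vertex that is not weak has in-neighbours in at least $\sqrt n-3$ different adjacent columns, and likewise out-neighbours. We verify~\eqref{eq:inv} after Step 2. The paths are now disjoint, cover all vertices of $Y$ in bad columns, and have their ends in good columns.

Next, cancel the rods in all columns touched so far, and give label $1$ to those of their vertices that lie in $Y$. No rod will be cancelled later. Let $Z_*\subseteq W_*$ be the set of columns whose rods remain. These rods lie in $\cD[Y]$ and avoid our paths. Call their ends \emph{terminals}, and call the vertices of $Y$ outside them \emph{ordinary}. Thus terminals have label $0$, and ordinary vertices have positive labels.

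\paragraph{Step 2 -- attaching the paths to rods:}
A \emph{connector} is a path from an even terminal to an odd terminal whose internal vertices are ordinary. We use the extension rule to turn the paths from Step 1 into disjoint connectors. If the first vertex of a path is odd, prepend a terminal. If it is even, prepend an ordinary vertex and then a terminal. Similarly, append one or two vertices so that the path finishes at an odd terminal.

We check that~\eqref{eq:inv} holds throughout Steps 1 and 2. Before any extension, each path vertex lies in a bad column or is next to a weak vertex on its path. Each end is then extended by at most three vertices. So every touched column can be charged to an exceptional column within distance $4$, with $O(1)$ charges to each. By {\bf T2} and the sparseness of $X\setminus Y$, every ball of radius $\log n-3$ in $Q_m$ contains $O(\log^2n)$ exceptional columns. This gives the local bound. Such a ball has $n^{(1-o(1))\log n}$ vertices, so averaging over balls gives the total bound.

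\paragraph{Step 3 -- equalizing the bins:}
A terminal or ordinary vertex is \emph{free} if it is on no connector. The set $Y$, each rod and the interior of each connector are balanced. Each rod and each connector has one terminal of each parity. Consequently, at all times,
\begin{equation}\label{eq:bal}
\parbox{0.85\textwidth}{the free terminals form a balanced set, and so do the free ordinary vertices.}
\end{equation}
By {\bf T3} and~\eqref{eq:inv}, each bin has $\rho2^{m-1}+O(\Lambda)$ free vertices. We now make these numbers equal within each layer, using $O(\Lambda)$ operations. An operation either changes one label or builds a connector with at most $2L+4$ vertices by the extension rule.

Each operation starts in a \emph{remote} column, meaning one at distance more than $2L+30$ from all touched columns. Only $O(\Lambda n^{2L+30})=o(2^n)$ columns are not remote. So each bin has a vertex in a remote column, and each family in {\bf T4} contains a remote column. An operation touches $O(1)$ columns, all at distance more than $20$ from those touched earlier. It therefore preserves~\eqref{eq:inv}.

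\paragraph{Step 3a -- parity within layers:}
Let $\alpha_j$ be the number of even free terminals in layer $j$ minus the number of odd ones. Define $\beta_j$ in the same way for free ordinary vertices. Both are $O(\Lambda)$.

Let $j'=j\pm1$. Starting from an arc given by {\bf T4} and extending in both directions, we can build a connector from layer $j$ to layer $j'$ of either of two types. The first has two vertices in each layer, and its middle arc has an odd tail. The second has three vertices in each layer, and its middle arc has an even tail. They change $(\alpha_j,\beta_j)$ by $(-1,1)$ and $(-1,0)$ respectively, and they change $(\alpha_{j'},\beta_{j'})$ by the opposite amounts. Exchanging $j$ and $j'$ reverses the signs.

These two vectors generate $\mathbb Z^2$. So for $j=0,\dots,6$ in turn, we can make $(\alpha_j,\beta_j)=(0,0)$ with $O(\Lambda)$ connectors between layers $j$ and $j+1$. By~\eqref{eq:bal}, we then have $(\alpha_7,\beta_7)=(0,0)$ as well.

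\paragraph{Step 3b -- sizes within layers:}
Fix a layer. It now has $x$ free terminals and $y$ free ordinary vertices of each parity, where $y-Lx=O(\Lambda)$. A connector inside this layer with $2\ell$ internal vertices preserves the parity balance and changes $y-Lx$ by $L-\ell$. We can build one by starting at an even terminal in a remote column. With $O(\Lambda)$ such connectors, each having $\ell=L-1$ or $\ell=L+1$, we reach $y=Lx$.

Finally, change the labels of $O(\Lambda)$ free ordinary vertices, moving them from bins with more than $x$ free vertices to bins of the same layer and parity with fewer. Every bin of the layer then has exactly $x$ free vertices. Do this for all eight layers.

\paragraph{Step 4 -- a spanning union of cycles:}
Fix a layer $j$. Let $A_a$ and $B_a$ be its sets of free even and free odd vertices with label $a$. For labels $a,b$, consider
\[
Z=\{z:(j,z)\in A_a\cup B_b\}.
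\]
This set is balanced by Step 3, and it contains no bad column by Step 1. It differs from $W_{j,a,b}$ only in touched columns. By~\eqref{eq:inv} and {\bf T1}, both $H_j^+[Z]$ and $H_j^-[Z]$ have perfect matchings. So $\cD$ has a perfect matching directed from $A_a$ to $B_b$, and one directed from $B_b$ to $A_a$. Choose such a matching for each arrow in
\[
A_0\to B_1\to A_1\to B_2\to\dots\to B_L\to A_L\to B_0.
\]
Their union is a family of disjoint connectors covering the free vertices of the layer.

After doing this in every layer, each terminal is an end of exactly one rod and exactly one connector, and each ordinary vertex lies on exactly one connector. Rods run from odd terminals to even ones, and connectors run from even terminals to odd ones. Together they form disjoint cycles that cover $Y$, and each cycle contains a rod.

\paragraph{Step 5 -- merging the cycles:}
The set $Z_*$ contains no bad column and differs from $W_*$ only in touched columns. By~\eqref{eq:inv} and {\bf T1}, the graph $H_*[Z_*]$ has a spanning tree $T$ of maximum degree at most $4$. Properly colour the edges of $T$ with $0,1,2,3$.

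Let $zz'$ be an edge of $T$ of colour $i$, with $z$ even. The rods of $z$ and $z'$ contain the arcs
\begin{equation}\label{eq:old}
(2i+1,z)\to(2i+2,z),\qquad(2i+2,z')\to(2i+1,z').
\end{equation}
Since $zz'\in H_*$, the digraph $\cD[Y]$ also contains the following arcs, whose tails are odd:
\begin{equation}\label{eq:new}
(2i+1,z)\to(2i+1,z'),\qquad(2i+2,z')\to(2i+2,z).
\end{equation}
Process the edges of $T$ in any order. If the two arcs~\eqref{eq:old} lie on different cycles, replace them by~\eqref{eq:new}, which merges those cycles. Otherwise do nothing. The colouring is proper, so the arcs~\eqref{eq:old} are still present when $zz'$ is processed.

Cycles are never split, so the vertices of each rod stay on one cycle. After $zz'$ is processed, the columns $z$ and $z'$ lie on the same cycle. Since $T$ is connected, one cycle eventually contains all columns of $Z_*$. Every cycle contains such a column, so this is a Hamilton cycle of $\cD[Y]$.\qed

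\subsection{The balanced model}

\begin{proof}[Proof of Theorem~\ref{thm:process}]
Let $t_0=\lceil0.4N\rceil$ and $t_1=\lfloor N/n^2\rfloor$. By Chernoff's bound, a.a.s.
\[
X_{n^{-3}}\subseteq Y_{t_1},\qquad X_{0.35}\subseteq Y_{t_0}\subseteq X_{0.45}.
\]
We first show that a.a.s.\ $\cB_{n,t}$ has an isolated vertex for all $1\le t\le t_0$. The even vertex of $Y_1$ has a neighbour in $Y_{t_1}$ with probability at most $1/n$, which deals with $t\le t_1$. Next, greedily choose at least $N/n^2$ even vertices with disjoint closed neighbourhoods. Independently, each lies in $X_{n^{-3}}$ and has no neighbour in $X_{0.45}$ with probability $n^{-3}0.55^n$. A.a.s.\ this happens for one of them, and that vertex is isolated for $t_1\le t\le t_0$.

Now let $t\ge t_0$ and $p=t/N$. The set $Y_t$ is distributed as $X_p$ conditioned on having $t$ vertices of each parity. This event has probability at least $(N+1)^{-2}$, because $t$ is a mode of $\mathrm{Bin}(N,p)$. Apply Theorem~\ref{thm:main} with $q=1$ and $\eps=0.4$. Since $N(N+1)^2e^{-\Omega(n\log n)}=o(1)$, a.a.s.\ its conclusion holds with $X=Y_t$ for every $t\ge t_0$.

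By~\eqref{eq:weak} and $2\cdot0.65^2<1$, a.a.s.\ no two vertices within distance $2$ of each other are both weak with respect to $X_{0.35}$. The same then holds for every $Y_t$ with $t\ge t_0$. If $\cB_{n,t}$ has minimum degree at least $2$, join each of its weak vertices to two of its neighbours. These paths are disjoint, so Theorem~\ref{thm:main}(ii) with $Y=Y_t$ gives a Hamilton cycle. The converse implication is trivial.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:window}]
Conditioned on being balanced, $X_p$ is distributed as $Y_\tau$, where $\tau$ is independent of the process and $\pr(\tau=t)$ is proportional to $\pr(\mathrm{Bin}(N,p)=t)^2$. The conditioning event has probability at least $1/(N+1)$, so a.a.s.\ $|\tau-Np|\le N^{2/3}$. By Theorem~\ref{thm:process}, it suffices to find the probability of the event $\cE$ that $\cB_{n,\tau}$ is nonempty and has minimum degree at least $2$.

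For fixed $c$ and $\sigma\in(0,1]$, put $p(c)=\frac12+\frac{\log n+c}{2n}$. Let $\cE(c,\sigma)$ be the event that every vertex of $X_\sigma$ has at least two neighbours in $X_{p(c)}$. The expected number of vertices violating this is
\[
\sigma2^n\Big((1-p(c))^n+np(c)(1-p(c))^{n-1}\Big)\to\sigma e^{-c}.
\]
By Lemma~\ref{lem:poisson}, $\pr(\cE(c,\sigma))\to\exp(-\sigma e^{-c})$.

Suppose that $c_n\to c$, and fix a small $\eta>0$. A.a.s.\ $X_{p(c-\eta)}\subseteq Y_\tau\subseteq X_{p(c+\eta)}$. So, up to an event of probability $o(1)$,
\[
\cE(c-\eta,\tfrac12+\eta)\subseteq\cE\subseteq\cE(c+\eta,\tfrac12-\eta).
\]
Letting $\eta\to0$ gives the limit $e^{-e^{-c}/2}$. If $c_n\to\infty$, then in the same sense $\cE(c,1)\subseteq\cE$ for every fixed $c$, so $\pr(\cE)\to1$.

If $c_n\to-\infty$, then a.a.s.\ $Y_\tau\subseteq X_{p(c)}$ for each fixed $c$. By the previous proof, a.a.s.\ $\cE$ implies $\tau>t_0$ and hence $X_{0.35}\subseteq Y_\tau$. Thus $\pr(\cE)\le\pr(\cE(c,0.35))+o(1)$, and we let $c\to-\infty$.
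\end{proof}

\subsection{Longest cycles}

\begin{proof}[Proof of Theorem~\ref{thm:longest}]
Call a weak vertex \emph{crowded} if another weak vertex is within distance $2$ of it. By~\eqref{eq:weak} and Markov's inequality, a.a.s.\ there are at most $(2(1-pq)+o(1))^n$ weak vertices and at most $(2(1-pq)^2+o(1))^n$ crowded ones.

Let $X'$ be the set of passable vertices that are not crowded. All vertices of $X\setminus X'$ are weak. A.a.s.\ both parity classes of $X$ have size within $N^{2/3}$ of $Np$. So, for some $\eta=\eta(\eps)>0$, there are at most $2^{(1-\eta)n}$ weak vertices, and the sizes of the two classes of $X'$ differ by some $h\le2^{(1-\eta)n}$.

Greedily choose $h$ vertices from the larger class of $X'$, at distance more than $2\log n$ from each other and more than $1$ from every weak vertex. This is possible because there are $\Omega(2^n)$ candidates and each choice excludes $2^{o(n)}$ of them. Remove these vertices from $X'$ to obtain a balanced set $Y$. By Theorem~\ref{thm:main}(i), $X\setminus Y$ is sparse.

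Each weak vertex of $Y$ is passable. None of its neighbours is weak, so all its neighbours in $\cD$ lie in $Y$. Hence it is the middle of a path on three vertices in $\cD[Y]$. These paths are disjoint because no vertex of $Y$ is crowded. By Theorem~\ref{thm:main}(ii), $\cD[Y]$ is Hamiltonian. Finally, $M-|Y|$ is at most twice the number of crowded vertices.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:examples}]
In (a), a.a.s.\ there are no weak vertices by~\eqref{eq:weak}, so every vertex is passable and Theorem~\ref{thm:longest} applies. In (b) and (c) we have $X=V$. By Theorem~\ref{thm:longest}, a.a.s.\ $\cD$ is Hamiltonian if and only if all its vertices are passable. A vertex fails to be passable exactly when it is a source or a sink, or its only in-neighbour is also its only out-neighbour. The expected number of such vertices is $2$ in (b), and it is $(2+o(1))2^n(1-q)^n\to2e^{-c}$ in (c). Now apply Lemma~\ref{lem:poisson}.
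\end{proof}

\section{Final Comments}

Theorem~\ref{thm:main} reduces Hamiltonicity to parity and a local covering condition at every constant density. Our construction needs $p$ and $q$ to be bounded away from zero, both to have many rods and to keep the number of bins bounded. It is natural to ask how small $p$ can be for the longest cycle of $\cQ_{n,p}$ to be governed by the same two obstructions.

One may also ask for a deterministic version. Gregor and \v Skrekovski~\cite{GS} conjectured that deleting any balanced set of minimum distance at least $3$ from $Q_n$ leaves a Hamiltonian graph. Such a set can have density of order $1/n$, which is just too large for the estimate~\eqref{eq:smooth}.

\begin{thebibliography}{99}

\bibitem{A} M. Anastos, Linear-length cycles in the supercritical percolated hypercube, arXiv:2611.05634.

\bibitem{ADEKKL} M. Anastos, S. Diskin, J. Erde, M. Kang, M. Krivelevich and L. Lichev, Nearly spanning cycle in the percolated hypercube, arXiv:2505.04436.

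\bibitem{AGG} R. Arratia, L. Goldstein and L. Gordon, Two moments suffice for Poisson approximations: the Chen--Stein method, \emph{Ann. Probab.} 17 (1989), 9--25.

\bibitem{B} B. Bollob\'as, Complete matchings in random subgraphs of the cube, \emph{Random Structures Algorithms} 1 (1990), 95--104.

\bibitem{CEGKO} P. Condon, A. Espuny D\'iaz, A. Gir\~ao, D. K\"uhn and D. Osthus, Hamiltonicity of random subgraphs of the hypercube, \emph{Mem. Amer. Math. Soc.}, no.~1534 (2024); arXiv:2007.02891.

\bibitem{DS} P. Diaconis and L. Saloff-Coste, Comparison theorems for reversible Markov chains, \emph{Ann. Appl. Probab.} 3 (1993), 696--730.

\bibitem{DFF} M. Dyer, A. Frieze and L. Foulds, On the strength of connectivity of random subgraphs of the $n$-cube, \emph{Ann. Discrete Math.} 33 (1987), 17--40.

\bibitem{FG} J. Fink and P. Gregor, Long cycles in hypercubes with optimal number of faulty vertices, \emph{J. Comb. Optim.} 24 (2012), 240--265.

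\bibitem{F} A. Frieze, Hamilton cycles in random graphs: a bibliography, arXiv:1901.07139. (The numbering of the problems varies between versions.)

\bibitem{FPP} A. Frieze, X. P\'erez-Gim\'enez and P. Pra\l at, On the existence of Hamilton cycles with a periodic pattern in a random digraph, arXiv preprint, 2020.

\bibitem{GS} P. Gregor and R. \v Skrekovski, Long cycles in hypercubes with distant faulty vertices, \emph{Discrete Math. Theor. Comput. Sci.} 11 (2009), no.~1.

\bibitem{H} L. H. Harper, Optimal assignments of numbers to vertices, \emph{J. Soc. Indust. Appl. Math.} 12 (1964), 131--135.

\bibitem{HLN} J. H\aa stad, T. Leighton and M. Newman, Reconfiguring a hypercube in the presence of faults, \emph{Proc. 19th ACM Symposium on Theory of Computing} (1987), 274--284.

\bibitem{K} R. M. Karp, A patching algorithm for the nonsymmetric traveling-salesman problem, \emph{SIAM J. Comput.} 8 (1979), 561--573.

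\bibitem{M} C. McDiarmid, On the method of bounded differences, in \emph{Surveys in Combinatorics, 1989}, Cambridge University Press, 148--188.

\bibitem{W} S. Win, On a connection between the existence of $k$-trees and the toughness of a graph, \emph{Graphs Combin.} 5 (1989), 201--205.

\end{thebibliography}

\end{document}
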